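\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tcO}{\widetilde{\cO}}
\newcommand{\Nid}{N^*_{\mathrm{id}}(k,\epsilon)}
\newcommand{\Ncl}{N^*_{\mathrm{cl}}(k,\epsilon)}
\newcommand{\low}{\mathrm{low}}
\newcommand{\high}{\mathrm{high}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\end{center}}

\title{Simpler Algorithms for Testing under Conditional Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conditional samples make it much cheaper to decide whether two distributions over $k$ elements are equal or $\epsilon$-far. Falahatgar, Jafarpour, Orlitsky, Pichapati, and Suresh proved that $\tcO(\epsilon^{-2})$ of them suffice when one distribution is known (identity testing), and $\tcO(\epsilon^{-5}\log\log k)$ when neither is (closeness testing).

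We give one short, self-contained proof of both theorems. It rests on an exact identity that turns conditional samples from $p$ into a coin of bias $p(x)/(p(x)+\rho)$, for any element $x$ and any $\rho\in(0,1]$. The proof also improves the best known bounds, to the optimal $\cO(\epsilon^{-2})$ for identity testing and to $\cO(\epsilon^{-2}+\epsilon^{-1}\log(2/\epsilon)\log\log k)$ for closeness testing.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $p$ and $q$ be distributions over $[k]=\{1,\ldots,k\}$, and call them \emph{$\epsilon$-far} if $\|p-q\|_1\ge\epsilon$. A test should output \texttt{same} if $p=q$ and \texttt{diff} if they are $\epsilon$-far. Its \emph{error probability} is the worst-case probability of a wrong output in these two cases. In \emph{identity testing} $p$ is given explicitly and $q$ is sampled, while in \emph{closeness testing} both are sampled.

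With ordinary samples both problems have complexity polynomial in $k$. It is $\Theta(\epsilon^{-2}\sqrt k)$ for identity \citep{Pan,VV} and $\Theta(\max(\epsilon^{-4/3}k^{2/3},\epsilon^{-2}\sqrt k))$ for closeness \citep{CDVV}.

\subsection{Alternative models}

In the \emph{conditional-sampling} model of \citet{CFGM} and \citet{CRS}, a test may adaptively choose a set $S\subseteq[k]$ and receive a sample conditioned on lying in $S$. Write $\Nid$ and $\Ncl$ for the number of such samples needed to test identity and closeness with error probability $0.1$. \citet{CRS} proved that $\Omega(\epsilon^{-2})\le\Nid\le\tcO(\epsilon^{-4})$ and $\Ncl\le\tcO(\epsilon^{-4}\log^5k)$, where $\tcO$ hides factors polylogarithmic in its argument. The two main theorems of \citet{FJOPS} give
\[
\Nid\le\cO\Bigl(\epsilon^{-2}\log^3\frac2\epsilon\Bigr)
\qquad\text{and}\qquad
\Ncl\le\tcO\bigl(\epsilon^{-5}\log\log k\bigr).
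\]
The dependence on $k$ is nearly optimal: for constant $\epsilon$, \citet{ACK} proved a lower bound of $\Omega(\sqrt{\log\log k})$ for closeness, and \citet{CCK} raised it to $\widetilde\Omega(\log\log k)$.

The closest later work is by \citet{AFL}. They estimate the probability of a single element and deduce that
\[
\Ncl\le\bigl(\epsilon^{-1}\log\log k+\epsilon^{-5}\bigr)\cdot\mathrm{polylog}(1/\epsilon).
\]
For non-adaptive queries, \citet{Kam} recently showed that the complexity of closeness testing is $\widetilde\Theta(\epsilon^{-2}\log k)$.

Both known proofs of a $\log\log k$ bound compare an element $x$ with a random set, and both must deal with members of the set that are much more likely than $x$. \citet{FJOPS} prune them, treat borderline elements separately, and prove an inequality showing that $p$ and $q$ still differ on what remains. \citet{AFL} reject them through a randomized membership test, estimate the remaining mass, and find the size of the set with an error-tolerant binary search.

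\subsection{New results}

We reprove both theorems of \citet{FJOPS}, in the stronger form
\[
\Nid\le\cO\Bigl(\frac1{\epsilon^2}\Bigr)
\qquad\text{and}\qquad
\Ncl\le\cO\Bigl(\frac1{\epsilon^2}+\frac{\log\log k}{\epsilon}\log\frac2\epsilon\Bigr).
\]
The first bound matches the lower bound up to a constant, and the second also improves on \citet{AFL}. We do not claim that its second term is tight in $\epsilon$.

The new ingredient is a pair of experiments, using at most two samples each, that succeed with probabilities exactly $p(x)W$ and $\rho W$. Here $\rho$ is a number of our choice and $W$ is unknown. Racing the experiments cancels $W$ and leaves a coin of bias $p(x)/(p(x)+\rho)$, which does not depend on the rest of the distribution. We therefore need no pruning, no concentration bound for random sets, and no case analysis of how $p$ and $q$ differ. A textbook binary search with one toss per step finds $\rho\approx p(x)$, and we then compare the coins of $p$ and $q$. The only outside facts used are the inequalities of Markov, Jensen, and Hoeffding.

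Several ideas are borrowed. Random sets with a binary search for their density, the notion of heaviness, and testing the $j$th sampled element to accuracy proportional to $j\epsilon$ (a form of Levin's work investment) are from \citet{FJOPS}. Comparing $p(x)$ with $q(x)$ at sampled points is the plan of \citet{CRS} and \citet{AFL}, and the latter also reject when a sample budget runs out. The logarithmic bound of Lemma~\ref{lem:heavy} appears in a similar form in \citet{Kam}, whose analysis also takes the density close to the probability of the element. The race is the two-coin algorithm of \citet{GLR}, or the Bernoulli race of \citet{DHKN}. \citet{Nar} uses a related waiting-time estimator with pair queries. Finally, the conditioning step in Equation~\eqref{eq:key} is the discrete form of the Mecke equation \citep{LP}.

Section~\ref{sec:identity} builds the coin and the identity test, and Section~\ref{sec:closeness} adds the binary search to obtain the closeness test. The appendices contain complete proofs.

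\section{Identity testing}
\label{sec:identity}

We write $p(S)$ for the probability of a set $S$, $p_S$ for $p$ conditioned on $S$, $\II$ for an indicator, and $\log$ for the base-$2$ logarithm. Without loss of generality $k\ge4$, $\epsilon\le1$, and the target error probability is $\delta\le1/2$. As in the theorems of \citet{FJOPS}, we count samples and do not charge for writing down query sets. A query to a set of probability zero may return any element. Our tests make such queries only when $p\ne q$, so if the oracle signals an error instead, they can safely output \texttt{diff}.

We begin with an example, then construct the coin, and then describe a test that serves for both problems.

\subsection{Example: one large element}

Suppose some element $w\ne x$ were known to have probability $\rho$ under both $p$ and $q$. Querying $\{x,w\}$ would return $x$ with probabilities $p(x)/(p(x)+\rho)$ and $q(x)/(q(x)+\rho)$, and for $\rho\approx p(x)$ this would be an efficient way to compare $p(x)$ with $q(x)$.

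A natural substitute for $w$ is a set $S$ containing each element independently with probability $\rho$, because $\EE[p(S)]=\rho$ for every $p$. But the expectation can be far from typical. Let $p$ have one large element of probability $1-h$, and spread the remaining mass $h$ evenly over many elements, including $x$. Take $p(x)/h\ll\rho\ll1$ and $h\le1/2$. Then $S$ nearly always misses the large element, and $p(S)\approx\rho h$. A sample from $S\cup\{x\}$ equals $x$ with probability about $p(x)/(\rho h)$, which is too high by the unknown factor $1/h$.

Now add one ordinary sample $y\sim p$ to the query set. With probability $1-h$ it is the large element, and it drowns out $x$. The chance of seeing $x$ thus drops by a factor of about $h$, to the desired $p(x)/\rho$. We next show that this correction can be made exact for every distribution.

\subsection{Comparing an element with a number}

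The cost of the comparison is governed by the following quantity.

\begin{Definition}
The \emph{heaviness} of $x$ under $p$ is $h_p(x)=\sum_{y:\,p(y)\le p(x)}p(y)$.
\end{Definition}

\algbox{
Algorithm \textsc{Coin}\newline
\textbf{Input:} distribution $p$, element $x$, number $\rho\in(0,1]$.\newline
Repeat, with fresh randomness, until there is an output:
\begin{enumerate}
\item Form $S$ by including each element of $[k]$, $x$ among them, independently with probability $\rho$.
\item Perform one of the following two experiments, each chosen with probability $1/2$.
\begin{enumerate}
\item Draw $y\sim p$ and then $z\sim p_{S\cup\{x,y\}}$. If $z=x$, output $1$.
\item Draw $z\sim p_{S\cup\{x\}}$. If $z\in S$, output $0$.
\end{enumerate}
\end{enumerate}
}

\begin{Lemma}[Appendix~\ref{app:coin}]
\label{lem:coin}
\textsc{Coin}$(p,x,\rho)$ halts almost surely and outputs $1$ with probability exactly
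\[
\frac{p(x)}{p(x)+\rho}.
\]
If $p(x)>0$, it uses at most $8/h_p(x)$ samples in expectation.
\end{Lemma}

This cost bound holds for every $\rho$, so a poor choice of $\rho$ is never expensive. The bound is also small for a typical $x$.

\begin{Lemma}[Appendix~\ref{app:heavy}]
\label{lem:heavy}
For $x\sim p$ and $0<\alpha\le1$,
\[
\Pr\bigl(h_p(x)\le\alpha\bigr)\le\alpha
\qquad\text{and}\qquad
\EE\left[\frac{\II[h_p(x)>\alpha]}{h_p(x)}\right]\le1+\ln\frac1\alpha .
\]
\end{Lemma}

\subsection{Testing with a guess of $p(x)$}

If $p=q$, then \textsc{Coin}$(p,x,\rho)$ and \textsc{Coin}$(q,x,\rho)$ have the same bias for all $x$ and $\rho$. To see a difference when $p\ne q$, we need $\rho$ to have the right order of magnitude, and only with constant probability.

\begin{Definition}
A \emph{guesser of cost $\ell$} takes an element $x$ with $p(x)>0$, makes at most $\ell$ calls to \textsc{Coin}$(p,x,\cdot)$, draws no other samples, and returns $\rho\in(0,1]$. Whenever $p(x)\ge\epsilon/(4k)$, it must satisfy $p(x)/16\le\rho\le16p(x)$ with probability $\ge1/2$.
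\end{Definition}

Round $j$ of the test below samples an element and looks for a relative difference of $\beta_j$ between its two probabilities.

\algbox{
Algorithm \textsc{Coin-test}\newline
\textbf{Input:} distance $\epsilon$, distributions $p,q$, a guesser of cost $\ell$.\newline
\textbf{Parameters:} $m=\lceil40/\epsilon\rceil$, $\beta_j=j/m$, $\alpha_j=1/(60j^2)$,
\[
n_j=\Bigl\lceil\frac{3200}{\beta_j^{2}}\ln\frac1{\alpha_j}\Bigr\rceil,
\qquad
M=8\sum_{j=1}^m(\ell+2n_j)\Bigl(1+\ln\frac1{\alpha_j}\Bigr).
\]
\begin{enumerate}
\item For $j=1,\ldots,m$, independently:
\begin{enumerate}
\item Draw $x_j\sim p$ and run the guesser on $x_j$ to get $\rho_j$.
\item Call \textsc{Coin}$(p,x_j,\rho_j)$ and \textsc{Coin}$(q,x_j,\rho_j)$, $n_j$ times each. \emph{Mark} round $j$ if the average output for $p$ exceeds that for $q$ by at least $\beta_j/40$.
\end{enumerate}
\item Output \texttt{diff} if some round is marked, and \texttt{same} otherwise.
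\end{enumerate}
\textbf{Budget:} if the calls to \textsc{Coin}, including those of the guesser, request more than $30M$ samples in total, stop at once and output \texttt{diff}.
}

\begin{Lemma}[Appendix~\ref{app:test}]
\label{lem:test}
\textsc{Coin-test} has error probability $\le0.1$ and always uses $\cO\bigl(\frac1{\epsilon^{2}}+\frac\ell\epsilon\log\frac2\epsilon\bigr)$ samples.
\end{Lemma}

\subsection{Proposed identity test}

When $p$ is known there is nothing to guess. \textsc{Identity-test} runs \textsc{Coin-test} with $\rho_j=p(x_j)$, and takes the majority of $\Theta(\log\frac1\delta)$ independent runs.

\begin{Theorem}[Appendix~\ref{app:identity}]
\label{thm:identity}
With probability $\ge1-\delta$, \textsc{Identity-test} outputs \texttt{same} when $p=q$ and \texttt{diff} when $\|p-q\|_1\ge\epsilon$. It always uses $\cO\bigl(\frac1{\epsilon^{2}}\log\frac1\delta\bigr)$ samples.
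\end{Theorem}

\section{Closeness testing}
\label{sec:closeness}

The identity test needs the values of $p$ only to choose $\rho_j$. To test closeness it therefore suffices to supply a guesser that works from samples.

\subsection{Approximating $p(x)$ via binary search}

We search over the powers of $2$, tossing the coin once per step. A toss at distance $d$ from the correct exponent points the wrong way with probability at most $2^{-d}$. These probabilities are summable, so no toss has to be repeated.

\algbox{
Algorithm \textsc{Binary-search}\newline
\textbf{Input:} distance $\epsilon$, distribution $p$, element $x$.\newline
\textbf{Parameters:} $L=\lceil\log(4k/\epsilon)\rceil$.
\begin{enumerate}
\item Set $\low=0$ and $\high=L$.
\item While $\high-\low>1$, let $t=\lfloor(\low+\high)/2\rfloor$ and call \textsc{Coin}$(p,x,2^{-t})$. Set $\high=t$ if it outputs $1$, and $\low=t$ otherwise.
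\item Output $\rho=2^{-\low}$.
\end{enumerate}
}

\begin{Lemma}[Appendix~\ref{app:search}]
\label{lem:search}
\textsc{Binary-search} is a guesser of cost $\lceil\log L\rceil$.
\end{Lemma}

\subsection{Proposed closeness test}

\textsc{Closeness-test} runs \textsc{Coin-test} with \textsc{Binary-search} as its guesser, and takes the majority of $\Theta(\log\frac1\delta)$ independent runs.

\begin{Theorem}[Appendix~\ref{app:closeness}]
\label{thm:closeness}
With probability $\ge1-\delta$, \textsc{Closeness-test} outputs \texttt{same} when $p=q$ and \texttt{diff} when $\|p-q\|_1\ge\epsilon$. The number of samples it uses is always
\[
\cO\left(\Bigl(\frac1{\epsilon^2}+\frac{\log\log k}{\epsilon}\log\frac2\epsilon\Bigr)\log\frac1\delta\right).
\]
\end{Theorem}

\appendix

\section{Tools}

\begin{Lemma}[\citealp{Hoe}]
\label{lem:hoeffding}
Let $\bar X$ be the average of $n$ independent random variables with values in $[-1,1]$ and mean $\mu$. For $t>0$, each of $\Pr(\bar X\ge\mu+t)$ and $\Pr(\bar X\le\mu-t)$ is at most $e^{-nt^2/2}$.
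\end{Lemma}

In particular, if a test has error probability $\le0.1$, the majority of $n$ independent runs has error probability $\le e^{-0.32n}$. This is at most $\delta$ for $n=\lceil4\ln\frac1\delta\rceil$.

\section{Identity testing proofs}

\subsection{Proof of Lemma~\ref{lem:coin}}
\label{app:coin}

Suppose $p(x)>0$, and let
\[
W=\sum_{y\in[k]}p(y)\,\EE\left[\frac1{p(S\cup\{x,y\})}\right],
\]
where the expectation is over $S$. Experiment (a) produces an output with probability $p(x)W$. For every $y$, including $y=x$, we have $\Pr(y\in S)=\rho$, and the law of $S$ given $y\in S$ is the unconditional law of $S\cup\{y\}$. Hence experiment (b) produces an output with probability
\begin{equation}
\label{eq:key}
\sum_{y\in[k]}\EE\left[\II[y\in S]\,\frac{p(y)}{p(S\cup\{x\})}\right]
=\sum_{y\in[k]}\rho\,\EE\left[\frac{p(y)}{p(S\cup\{x,y\})}\right]
=\rho W.
\end{equation}
The iterations are independent, so the first output is $1$ with probability
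\[
\frac{p(x)W}{p(x)W+\rho W}=\frac{p(x)}{p(x)+\rho}.
\]

If $p(y)\le p(x)$, then $\EE[p(S\cup\{x,y\})]\le\rho+2p(x)$. Keeping only these terms of $W$ and applying Jensen's inequality gives $W\ge h_p(x)/(\rho+2p(x))$. Each iteration therefore halts with probability $(p(x)+\rho)W/2\ge h_p(x)/4$. It uses at most two samples, so the expected total is at most $8/h_p(x)$.

Finally, suppose $p(x)=0$. Experiment (a) never outputs, because its query set has probability at least $p(y)>0$ and so $z\ne x$. Experiment (b) outputs whenever $S=[k]$, which has positive probability. Thus the output is almost surely $0$, as claimed.
\qed

\subsection{Proof of Lemma~\ref{lem:heavy}}
\label{app:heavy}

If $A=\{x:h_p(x)\le\alpha\}$ is nonempty and $x^*$ is its most likely element, then $p(A)\le h_p(x^*)\le\alpha$. This is the first claim. The variable $Y=\II[h_p(x)>\alpha]/h_p(x)$ is at most $1/\alpha$, and by the first claim $\Pr(Y\ge t)\le1/t$ for $t\ge1$. Hence $\EE[Y]\le1+\int_1^{1/\alpha}dt/t=1+\ln\frac1\alpha$.
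\qed

\subsection{Proof of Lemma~\ref{lem:test}}
\label{app:test}

The test uses at most $m+30M$ samples, and
\[
M=\cO\biggl(\ell m\log m+m^2\sum_{j\ge1}\frac{\log^2(2j)}{j^2}\biggr)
=\cO\Bigl(\frac\ell\epsilon\log\frac2\epsilon+\frac1{\epsilon^2}\Bigr).
\]
To bound the error, imagine that all $m$ rounds run to completion. The test outputs \texttt{diff} exactly when some round is marked or the budget is exceeded. Let $D_j$ be the difference of the two averages in round $j$. Given $x_j=x$ and $\rho_j=\rho$, Lemma~\ref{lem:coin} shows that $D_j$ is an average of $n_j$ independent variables in $[-1,1]$ with mean
\begin{equation}
\label{eq:gap}
\mu=\frac{p(x)}{p(x)+\rho}-\frac{q(x)}{q(x)+\rho}
=\frac{\rho\,(p(x)-q(x))}{(p(x)+\rho)(q(x)+\rho)}.
\end{equation}
By Lemma~\ref{lem:hoeffding}, each of the events $D_j\ge\mu+\beta_j/40$ and $D_j\le\mu-\beta_j/40$ has conditional probability at most $e^{-n_j\beta_j^2/3200}\le\alpha_j$. Note that $\sum_j\alpha_j\le1/30$.

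\paragraph{The case $p=q$.}
Here $\mu=0$ in every round, so some round is marked with probability at most $1/30$. By Lemma~\ref{lem:heavy}, the probability that $h_p(x_j)\le\alpha_j$ for some $j$ is also at most $1/30$.

Let $Z$ count the samples used by \textsc{Coin} in the rounds with $h_p(x_j)>\alpha_j$. Round $j$ makes at most $\ell+2n_j$ calls, and by Lemma~\ref{lem:coin} each has expected cost at most $8/h_p(x_j)$ given everything that precedes it. Lemma~\ref{lem:heavy} then gives $\EE[Z]\le M$, so $\Pr(Z>30M)\le1/30$ by Markov's inequality. Outside these three events, whose total probability is at most $0.1$, the test outputs \texttt{same}.

\paragraph{The case $\|p-q\|_1\ge\epsilon$.}
Let $a(x)=\max(0,1-q(x)/p(x))$ if $p(x)\ge\epsilon/(4k)$, and $a(x)=0$ otherwise. We have $\sum_x\max(0,p(x)-q(x))\ge\epsilon/2$, and the elements with $p(x)<\epsilon/(4k)$ contribute at most $\epsilon/4$ to this sum. Hence $\EE[a(x)]\ge\epsilon/4$ for $x\sim p$. Since $0\le a\le1$,
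\begin{equation}
\label{eq:sum}
\sum_{j=1}^m\Pr\bigl(a(x_j)\ge\beta_j\bigr)=\EE\bigl[\lfloor m\,a(x)\rfloor\bigr]\ge\frac{m\epsilon}4-1\ge9.
\end{equation}
Fix a value $x_j=x$ with $a(x)\ge\beta_j$. Then $p(x)\ge\epsilon/(4k)$, so with probability $\ge1/2$ the guess $\rho$ is within a factor $16$ of $p(x)$. In that event, since $q(x)\le(1-\beta_j)p(x)$, Equation~\eqref{eq:gap} gives
\[
\mu\ge\beta_j\,\frac{\rho\,p(x)}{(p(x)+\rho)^2}\ge\frac{16}{17^2}\,\beta_j\ge\frac{\beta_j}{20},
\]
and the round is marked with probability $\ge1-\alpha_j\ge2/3$. Overall, round $j$ is marked with probability at least $\frac13\Pr(a(x_j)\ge\beta_j)$. The rounds are independent, so by Equation~\eqref{eq:sum} the probability that none is marked is at most $e^{-3}<0.1$.
\qed

\subsection{Proof of Theorem~\ref{thm:identity}}
\label{app:identity}

Since $p$ is known, the test can generate its own samples from $p$, and $x\mapsto p(x)$ is a guesser of cost $0$. Apply Lemma~\ref{lem:test} with $\ell=0$, and then the majority bound after Lemma~\ref{lem:hoeffding}.
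\qed

\section{Closeness testing proofs}

\subsection{Proof of Lemma~\ref{lem:search}}
\label{app:search}

Each step reduces $\high-\low$ to at most half its value, rounded up, so there are at most $\lceil\log L\rceil$ calls. Suppose $p(x)\ge\epsilon/(4k)$, and write $p(x)=2^{-\theta}$ with $0\le\theta\le L$. Say that the call at $t$ \emph{misleads} if $t\le\theta-3$ and it outputs $1$, or if $t\ge\theta+3$ and it outputs $0$. By Lemma~\ref{lem:coin} the output is $1$ with probability $2^{-\theta}/(2^{-\theta}+2^{-t})$, so the call, if made, misleads with probability at most $2^{-|t-\theta|}$. No integer $t$ is tried twice. Hence some call misleads with probability at most
\[
\sum_{t\in\mathbb Z:\,|t-\theta|\ge3}2^{-|t-\theta|}\le2\Bigl(\frac18+\frac1{16}+\cdots\Bigr)=\frac12 .
\]
If none does, then $\low<\theta+3$ and $\high>\theta-3$ throughout. At the end $\high=\low+1$, so $|\low-\theta|<4$, and $\rho=2^{-\low}$ is within a factor $16$ of $p(x)$.
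\qed

\subsection{Proof of Theorem~\ref{thm:closeness}}
\label{app:closeness}

By Lemma~\ref{lem:search}, we may apply Lemma~\ref{lem:test} with $\ell=\lceil\log L\rceil=\cO(\log\log k+\log\frac2\epsilon)$. Since $\frac1\epsilon\log^2\frac2\epsilon=\cO(\epsilon^{-2})$, one run uses
\[
\cO\Bigl(\frac1{\epsilon^2}+\frac{\log\log k}{\epsilon}\log\frac2\epsilon\Bigr)
\]
samples and has error probability $\le0.1$. The majority bound after Lemma~\ref{lem:hoeffding} completes the proof.
\qed

\end{document}
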